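\documentclass[prb,twocolumn,amssymb,longbibliography]{revtex4-2}
\usepackage{amsmath,amssymb,bm,hyperref}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Lv}{\mathcal{L}}
\newcommand{\D}{\mathcal{D}}

\begin{document}

\title{Persistent hot band sound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a non-integrable lattice model at high temperature, charge currents are expected to decay and long-wavelength sound to be overdamped. Bulchandani and Huse showed that interactions of range $R$ and fixed strength can postpone this decay to times of order $R$. Here we construct single-band chains of spinless fermions, with the same interaction strength, in which the current survives for a time exponential in $R$. It survives forever if the interactions have tails that decay faster than any power. In that case all but two momentum modes can interact, yet the infinite-temperature Drude weight is at least $8/\pi^2$ of its free value at any coupling, and stationary states carry a Landauer current at every temperature. For suitable bands and small fixed coupling, density waves complete any prescribed number of oscillations however long their wavelength. We establish non-integrability by constraining the conserved charges. We also show that pair hopping lowers the short-time decay rate of the current from $1/R$ to $1/R^2$, which is optimal for two-body interactions that carry no current.
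\end{abstract}

\maketitle

\section{Introduction}
A fluid supports sound because its collisions conserve momentum. Fermions in a single band have no such protection at high temperature, where the whole Brillouin zone is populated and Umklapp scattering is frequent. Ballistic transport in hot lattice systems is therefore usually attributed to integrability~\cite{Zotos,RMP}.

Prompted by the observation of underdamped density waves in a cold-atom Hubbard system~\cite{Brown}, Bulchandani and Huse~\cite{HBS} asked how slowly the current can decay when the interaction strength is held fixed. They found density-density interactions of range $R$ for which the lifetime is at least of order $R$, and gave numerical evidence for quantum chaos and for ``hot band sound'' in these models. Their method has since been applied to spin chains with power-law exchange~\cite{Song}. In both settings the ballistic regime is transient.

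Must it be transient? Several works bear on this question. Wang \emph{et al.}~\cite{Nodal} built chaotic chains from momentum-filtered fermion operators with a node, and found superdiffusion. There the current is protected by nearly free modes close to the node, and the protected fraction tends to zero at long times. Lucas~\cite{Lucas} proved that Umklapp scattering is non-perturbatively slow, but at low density and weak coupling. Sharipov \emph{et al.}~\cite{Sharipov} obtained ballistic modes in chaotic circuits, by a mechanism that requires discrete time. Umklapp-free classical oscillator chains with long-range couplings show ballistic heat transport numerically~\cite{UFL}.

Our main result is a family of translation-invariant, inversion-symmetric fermion chains, normalized as in Ref.~\cite{HBS}, in which the lifetime of the current is exponential in $R$, together with a limit $R=\infty$ in which it is infinite. We borrow the use of filtered operators from Ref.~\cite{Nodal}. The new ingredient is a pair of filters that confine each particle to its half of the Brillouin zone while scattering it strongly within that half. The difference between the numbers of right and left movers, familiar as a slow variable in cold quantum wires~\cite{Rosch}, then becomes conserved at all temperatures. The protected current is thus carried by interacting modes.

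We first revisit the variational problem of Ref.~\cite{HBS}, improve its solution, and identify the obstruction to going further. We then introduce the filtered models and bound the lifetime of their current. Finally, we discuss their sound modes and conservation laws. Proofs are given in the Appendices.

\section{Motivation from density-density models}
Consider spinless fermions $c_x=L^{-1/2}\sum_k e^{ikx}c_k$ on a ring of even length $L$, with $n_k=c_k^\dagger c_k$ and Hamiltonian
\begin{equation}
H=\sum_k\varepsilon_k n_k+V,\quad V=\frac{1}{4L}\sum \V_{12;34}\,c_1^\dagger c_2^\dagger c_4c_3 .
\label{eq:H}
\end{equation}
The last sum runs over $k_1+k_2\equiv k_3+k_4$, and the vertex $\V$ is antisymmetric in each pair of indices. The band $\varepsilon_k=-2\sum_{r>0}t_r\cos rk$ has finitely many real hoppings and velocity $v_k=\varepsilon_k'$. The range $R$ is the largest distance between sites in one term of $V$. The total current is $J=\partial_\theta H(\theta)|_{\theta=0}$, where $H(\theta)$ is obtained by shifting every momentum in $\varepsilon$ and $\V$ by $\theta$.

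At infinite temperature we use the inner product $(A,B)=L^{-1}2^{-L}\,\mathrm{tr}\,A^\dagger B$ on the traceless parts of operators, and omit corrections that vanish as $L\to\infty$. An integral without limits denotes an average over the independent momenta. The normalization of Ref.~\cite{HBS} reads
\begin{equation}
\sum_{r>0}r^2t_r^2=1,\qquad u^2\equiv\frac1{64}\int|\V|^2=\frac14 .
\label{eq:norm}
\end{equation}
The first condition gives the band current $J_0=\sum_kv_kn_k$ the variance $\|J_0\|^2=1/2$. The second fixes the variance of the part of $V$ orthogonal to all bilinears, so that no interaction strength is hidden in a renormalization of the band.

For nearest-neighbour hopping, Ref.~\cite{HBS} minimized the short-time rate $\tau_{\rm eff}^{-1}=\|[H,J]\|/\|J\|$ (see also Ref.~\cite{Kim}) over density-density interactions and found $\tau_{\rm eff}^{-1}\sim\pi/(\sqrt2R)$. Such interactions carry no current, meaning that $J=J_0$. The most general two-body interaction with this property is dipole-conserving pair hopping~\cite{Sala},
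\begin{equation}
V=\sum_{x,a,b}W_{ab}\,c_x^\dagger c_{x+a+b}^\dagger c_{x+b}c_{x+a}.
\label{eq:pair}
\end{equation}
Let $\chi_j(a)=\cos\frac{j\pi a}{2(M+1)}$ for $|a|\le M$, and zero otherwise, and choose
\begin{equation}
W_{ab}=\frac{\chi_3(a)\chi_1(b)-\chi_1(a)\chi_3(b)}{\sqrt2\,(M+1)} .
\label{eq:W}
\end{equation}
This interaction has range $R=2M-1$ and obeys Eq.~\eqref{eq:norm}. With the same band and the same current operator as in Ref.~\cite{HBS}, we find (Appendix~\ref{app:pair})
\begin{equation}
\tau_{\rm eff}^{-1}=4\sin\frac{\pi}{2(R+3)}\sin\frac{3\pi}{2(R+3)}\sim\frac{3\pi^2}{R^2}.
\label{eq:R2}
\end{equation}
The exponent is optimal: for any hopping, every currentless two-body interaction of range $R$ that obeys Eq.~\eqref{eq:norm} has
\begin{equation}
\tau_{\rm eff}^{-1}\ge4\sin^2\frac{\pi}{4(R+1)} .
\label{eq:R2lower}
\end{equation}

Currentless interactions have a second limitation. With nearest-neighbour hopping, each free-fermion charge $\sum_kn_k\cos rk$ or $\sum_kn_k\sin rk$ has a short-time rate of at most $r^2\tau_{\rm eff}^{-1}$. The current can be made slow only by making all of these charges slow. To do better, we must let the scattering amplitude depend on position in the zone.

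The current then contains an interaction term that need not be slow, so $\tau_{\rm eff}$ no longer measures its lifetime. We use instead the time average $\bar J_T=T^{-1}\int_0^TJ(t)\,dt$, whose variance is
\begin{equation}
\D(T)=\|\bar J_T\|^2=\frac2T\int_0^T\!\Big(1-\frac tT\Big)\,(J,J(t))\,dt .
\end{equation}
Its long-time limit is the Drude weight, which equals $1/2$ for free fermions. A small short-time rate guarantees $\D(T)\ge\|J\|^2(1-T/2\tau_{\rm eff})^2$ for $T\le2\tau_{\rm eff}$, that is, for times of order $R$ in the models of Ref.~\cite{HBS}.

\section{Models with infinitely long-lived charge currents}
Let $\varphi$ be a smooth nondecreasing function on $[-1,1]$, with $\varphi(y)=0$ for $y\le0$ and $\varphi(1)=1$, and let $G=\max\varphi'$. For $R=\infty$ we define two filters
\begin{equation}
g_\pm(k)=\varphi(\pm\sin k).
\end{equation}
For odd $R<\infty$ we convolve these with the normalized kernel proportional to $\cos^{R-1}(k/2)$. Our models are
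\begin{align}
V&=\lambda\sum_x\sum_{s,s'=\pm}d_{s,x}^\dagger d_{s',x+1}^\dagger d_{s',x+1}d_{s,x},\label{eq:model}\\
d_{s,x}&=L^{-1/2}\sum_kg_s(k)e^{ikx}c_k .\nonumber
\end{align}
This is a nearest-neighbour interaction between filtered densities. It has range $R$, and for $R=\infty$ it decays faster than any power of distance. The coupling $\lambda$ that enforces Eq.~\eqref{eq:norm} has a finite limit as $R\to\infty$, but the bounds below hold for every $\lambda$.

Let $N_+$ and $N_-$ count the particles with $k\in[0,\pi)$ and $k\in[-\pi,0)$, and set $Q=N_+-N_-$. Conservation of $Q$ is violated only through the leakage $\eta=\max_{-\pi\le k\le0}g_+(k)$. For any $0<\delta\le1$,
\begin{equation}
\eta\le\varphi(\delta)+R\,e^{-(R-1)\delta^2/8},
\label{eq:leak}
\end{equation}
while $\eta=0$ for $R=\infty$. The overlap of $Q$ with the full current does not depend on the interaction at all:
\begin{equation}
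(J,Q)=\frac{\bar v}{4},\qquad\bar v=\frac{\varepsilon_\pi-\varepsilon_0}{\pi}.
\label{eq:overlap}
\end{equation}
We assume $\bar v>0$. A finite-time version of Mazur's inequality~\cite{Mazur} then gives our main bound (Appendix~\ref{app:bounds}),
\begin{equation}
\D(T)\ge\frac{\bar v^2}{4}\Big(1-\frac{T}{\tau_R}\Big)^2,\quad
\tau_R=\frac{\bar v}{20|\lambda|(1+5|\lambda|G)\,\eta},
\label{eq:main}
\end{equation}
for $T\le\tau_R$. For nearest-neighbour hopping, $\bar v^2/4$ is a fraction $8/\pi^2\approx0.81$ of the free Drude weight. There are three cases of interest.

(i) If $\varphi(\delta)=0$ for some $\delta>0$, then
\begin{equation}
\tau_R\ge{\rm const}\times R^{-1}e^{R\delta^2/8}.
\end{equation}
Modes within $\delta$ of $k=0,\pi$ become free as $R\to\infty$, but they account for only $O(\delta^3)$ of $\|J_0\|^2$.

(ii) If $\varphi(y)=\exp(e-e^{1/y})$ for $y>0$, then only the two modes $k=0,\pi$ become free. Taking $\delta=1/\ln R$ gives $\tau_R\ge\exp({\rm const}\times R/\ln^2R)$ for large $R$.

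(iii) If $R=\infty$, then $[H,Q]=0$ and $\D(T)\ge\bar v^2/4$ for all $T$. The Drude weight is nonzero at every interaction strength.

The exponential in case (i) is the best that this mechanism allows. For any two-body interaction of range $R$, a normalized bilinear with a fixed overlap with $J_0$ has a commutator with $H$ of norm at least $u\,e^{-CR}$, where $C$ depends only on the overlap and the band (Appendix~\ref{app:bounds}).

These models also escape the second limitation noted above. If $\varphi(y)>0$ for $y>0$, every bilinear $\sum_kf_kn_k$ with $f$ smooth, periodic and non-constant retains a nonzero short-time rate as $R\to\infty$. The charge $Q$ is exempt because its weight is discontinuous at $k=0,\pi$.

The persistence of the current is not special to infinite temperature. For $R=\infty$, the stationary state proportional to $e^{-\beta(H-\mu_+N_+-\mu_-N_-)}$ carries the current density
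\begin{equation}
\frac{\langle J\rangle}{L}=\int_{\varepsilon_0}^{\varepsilon_\pi}\frac{d\varepsilon}{2\pi}
\left[\frac1{1+e^{\beta(\varepsilon-\mu_+)}}-\frac1{1+e^{\beta(\varepsilon-\mu_-)}}\right]
\label{eq:Landauer}
\end{equation}
for all $\beta>0$, $\mu_\pm$ and $\lambda$ (Appendix~\ref{app:T}). This is the Landauer formula for the bare band. Its independence of interactions is a lattice counterpart of the chiral-anomaly argument of Ref.~\cite{ACF}.

\section{Sound and non-integrability}
A long-lived current does not by itself guarantee sound, since modes with different velocities can dephase. We therefore study the density wave $\varrho_q=\sum_xe^{-iqx}c_x^\dagger c_x$, with $q>0$, and its normalized autocorrelation $F_q(t)=4(\varrho_q,\varrho_q(t))$. We prove in Appendix~\ref{app:bounds} that for all $t$,
\begin{equation}
|F_q(t)-\cos(\bar vqt)|\le\Gamma_q|t|,
\label{eq:sound}
\end{equation}
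where
\begin{equation}
\Gamma_q=(\sqrt2\,\sigma+20|\lambda|G)\,q+q^2\max|v'|+20|\lambda|\eta
\label{eq:Gamma}
\end{equation}
and $\sigma^2=2-\bar v^2$ is the variance of the velocity over half the zone. The bands defined by
\begin{equation}
v_k'\propto\cos^{2m+1}k+\epsilon\cos2k,\quad0<\epsilon<2^{-m-1/2},
\label{eq:bands}
\end{equation}
have $\sigma\to0$ as $m\to\infty$. Given any number of oscillations, we can thus fix $m$ and a small $\lambda\neq0$ such that $F_q$ completes them with nearly undiminished amplitude for all $\eta\ll q\ll1$. For $R=\infty$ this holds at arbitrarily long wavelengths, whereas a generic weak interaction is expected to overdamp the wave once $q\ll\lambda^2$.

At strong coupling Eq.~\eqref{eq:sound} does not control a full period, but a weaker statement survives. Let $w_q$ be the fraction of the spectral weight of $F_q$ at frequencies $|\omega|\ge\bar vq/2$. Then for any $\lambda$ and any band,
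\begin{equation}
\sqrt{w_q}\ge\frac{\bar vq-O(q^3)}{2(\bar vq+\Gamma_q)} .
\label{eq:weight}
\end{equation}
Hence $w_q$ is bounded below, uniformly in $R$, throughout $\eta\le q\ll1$. In a diffusive system it would vanish as $q\to0$.

We next show that these effects are not due to integrability. Here we assume that
\begin{equation}
\begin{gathered}
v_0'>0,\quad v'\text{ has exactly one zero in }(0,\pi),\\
t_r\neq0\text{ for some even }r.
\end{gathered}
\label{eq:B}
\end{equation}
All the bands in Eq.~\eqref{eq:bands} qualify. The case $m=0$ is the nearest-neighbour chain with an arbitrarily small second-neighbour hopping, $0<t_2<t_1/(4\sqrt2)$. Appendix~\ref{app:charges} proves two statements.

First, let $R$ be finite. For all but countably many values of the overall coupling, every translation-invariant, finite-range conserved charge that is even in the fermions is a combination of $H$ and the particle number $N$. This is the usual rigorous criterion for non-integrability~\cite{Shiraishi}. It holds for Eq.~\eqref{eq:model}, for Eq.~\eqref{eq:W}, and for the interactions of Ref.~\cite{HBS}.

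Second, let $R=\infty$, $\varphi(y)>0$ for $y>0$, and $\lambda\ne0$ be arbitrary. Consider a translation-invariant, number-conserving charge in normal-ordered form, with a continuous two-body vertex and a one-body part $\sum_kf_kn_k$ that is smooth on each half of the zone. Then
\begin{equation}
f_k=a_\pm+b_\pm k+e_\pm\varepsilon_k\quad\text{for }0<\pm k<\pi .
\label{eq:six}
\end{equation}
There are thus at most six independent one-body parts, instead of the infinite family that underlies the Bethe ansatz~\cite{Sutherland}. Four are realized by $N_+$, $N_-$, $H$ and the momentum $\sum_kkn_k$. If $f$ is smooth on the whole zone, as for any rapidly decaying charge, only those of $N$ and $H$ remain.

\section{Conclusion}
We have extended the lifetime of the charge current in a hot, strongly interacting band from order $R$ to exponential in $R$ at finite range, and to infinity for rapidly decaying interactions. The limiting models have no Umklapp scattering, although the whole zone is populated.

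Some questions remain open. We have proved many oscillations of the density only at small fixed coupling. If the $R=\infty$ models have finitely many conserved charges, fluctuating hydrodynamics~\cite{Spohn} predicts sharp sound peaks at any coupling, but we have not derived this. Equation~\eqref{eq:six} also says nothing about charges with no one-body part, and we have not studied level statistics.

A Jordan-Wigner transformation turns the $R=\infty$ models into inversion-symmetric spin-$1/2$ chains with rapidly decaying multi-spin couplings and persistent spin currents at every temperature. Ref.~\cite{Song} conjectured that ballistic spin transport at all temperatures requires integrability in inversion-symmetric lattices. Our results indicate that this conjecture needs a restriction on the form of the interactions.

\onecolumngrid
\appendix

\section{Derivation and optimality of pair-hopping models}
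\label{app:pair}
In this Appendix we collect some norm identities and derive Eqs.~\eqref{eq:R2} and \eqref{eq:R2lower}.

Expand operators in fully antisymmetrized monomials of the fermions, which amounts to Wick ordering at infinite temperature. Distinct monomials are orthogonal. A bilinear has variance $1/4$ and a quartic monomial has variance $1/16$. Commutation with a bilinear preserves the degree.

Let $B$ be a two-body operator written as in Eq.~\eqref{eq:H}, with vertex $\mathcal B$ and total momentum transfer $q$. Its quartic part has squared norm $\frac1{64}\int|\mathcal B|^2$. Its bilinear part has coefficients $\frac12\int\frac{dk'}{2\pi}\mathcal B(k,k';k+q,k')$. Therefore
\begin{equation}
\|B\|^2\le\Big(\frac1{64}+\frac1{16}\Big)\sup|\mathcal B|^2=\frac5{64}\sup|\mathcal B|^2 .
\label{eq:sup}
\end{equation}
For real $f$, write $B_f=\sum_kf_kn_k$ and $\Delta f=f_{k_1}+f_{k_2}-f_{k_3}-f_{k_4}$. The bilinear part of $H$ commutes with $B_f$, so
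\begin{equation}
\|[H,B_f]\|^2=\frac1{64}\int|\V|^2(\Delta f)^2 .
\label{eq:comm}
\end{equation}

An interaction is currentless precisely when $\V$ depends only on the transfers $p_1=k_3-k_1$ and $p_2=k_4-k_1$. In real space this is Eq.~\eqref{eq:pair}, with $W_{ab}=-W_{ba}=W_{-a,-b}$ and
\begin{equation}
\V=4\sum_{a,b}W_{ab}\,e^{-i(ap_2+bp_1)},\qquad u^2=\frac14\sum_{a,b}|W_{ab}|^2 .
\end{equation}
We have $\Delta e^{irk}=e^{irk_1}(1-e^{irp_1})(1-e^{irp_2})$, so different harmonics of $v$ decouple on averaging over $k_1$. Let $\Lambda(p)=2-2\cos p$, and let $\langle\cdot\rangle_\V$ be the average with weight proportional to $|\V|^2$. Equations~\eqref{eq:norm} and \eqref{eq:comm} give
\begin{equation}
\tau_{\rm eff}^{-2}=\sum_{r>0}r^2t_r^2\,\langle\Lambda(rp_1)\Lambda(rp_2)\rangle_\V .
\label{eq:teff}
\end{equation}

Multiplication by $\Lambda(p_1)$ or $\Lambda(p_2)$ acts on one index of $W$ as minus the second difference. Compressed to $|a|\le M$, this operator has eigenvalues $\alpha_j=4\sin^2\frac{j\pi}{4(M+1)}$, $j=1,\dots,2M+1$. For odd $j$ the eigenvectors are the $\chi_j$, with squared norm $M+1$.

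The matrix in Eq.~\eqref{eq:W} is real and even in each index, so $V$ is Hermitian. It is normalized, and it vanishes for $|a|=|b|$, so its range is $2M-1$. For $t_1=1$, Eq.~\eqref{eq:teff} gives $\tau_{\rm eff}^{-2}=\alpha_1\alpha_3$, which is Eq.~\eqref{eq:R2}. As a check, $M=1$ gives the Heisenberg point and $\tau_{\rm eff}^{-2}=2$, in agreement with Ref.~\cite{HBS}.

Conversely, range $R$ implies $|a|,|b|\le R$. On this set $\Lambda(rp)$ splits into second-difference operators on residue classes modulo $r$, each with at most $2R+1$ sites. Each is bounded below by $4\sin^2\frac{\pi}{4(R+1)}$. Applying this to both indices in Eq.~\eqref{eq:teff} proves Eq.~\eqref{eq:R2lower}.

Finally, the same calculation shows that for $f=\cos rk$ or $\sin rk$ the squared rate of $B_f$ is $\langle\Lambda(rp_1)\Lambda(rp_2)\rangle_\V$. Since $\Lambda(rp)\le r^2\Lambda(p)$, this is at most $r^4\tau_{\rm eff}^{-2}$ when $t_1=1$. The same inequality shows that further-neighbour hopping increases Eq.~\eqref{eq:R2} by at most a factor $(\sum_rr^6t_r^2)^{1/2}$.

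\section{Bounds on current relaxation and sound damping}
\label{app:bounds}
In this Appendix we prove the infinite-temperature bounds for the models of Eq.~\eqref{eq:model}.

\emph{Filters.} The smoothing kernel is even, nonnegative and a trigonometric polynomial of degree $(R-1)/2$. Hence $V$ has range $R$, and for every $R$,
\begin{equation}
g_\pm\ge0,\quad g_++g_-\le1,\quad|g_\pm'|\le G,\quad g_\pm(\pi-k)=g_\pm(k)=g_\mp(-k).
\label{eq:filters}
\end{equation}
The average of $\cos^{R-1}(k/2)$ is a central binomial probability and is at least $1/R$. The kernel therefore has mass at most $R\cos^{R-1}(\delta/2)\le Re^{-(R-1)\delta^2/8}$ outside $|k|\le\delta$. Within distance $\delta$ of $[-\pi,0]$ we have $\varphi(\sin k)\le\varphi(\delta)$. This proves Eq.~\eqref{eq:leak}.

With $S_{ij}=\sum_sg_s(k_i)g_s(k_j)$, the vertex is
\begin{equation}
\V_{12;34}=2\lambda\,[S_{13}S_{24}\cos(k_1-k_3)-S_{14}S_{23}\cos(k_1-k_4)].
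\label{eq:vertex}
\end{equation}
As $R\to\infty$, $\V/\lambda$ converges uniformly to a nonzero limit, so the coupling fixed by Eq.~\eqref{eq:norm} converges too. When all four momenta lie in $(0,\pi)$, write $k_{1,2}=K/2\pm p$ and $k_{3,4}=K/2\pm p'$. The limiting vertex is then
\begin{equation}
\V_{12;34}=4\lambda\,\phi_K(p)\phi_K(p'),\qquad\phi_K(p)=g_+(K/2+p)\,g_+(K/2-p)\sin p .
\label{eq:rankone}
\end{equation}
If $\varphi(y)>0$ for $y>0$, this is nonzero almost everywhere in that region. Equation~\eqref{eq:comm} can then vanish in the limit only if $\Delta f=0$ throughout the region. Applying $\partial_{p_1}\partial_{p_2}$ gives $f''=0$ on $(0,\pi)$, and likewise on $(-\pi,0)$. A smooth periodic $f$ must therefore be constant, as claimed in the main text.

\emph{The basic commutator.} Let $h_\pm$ be the indicator functions of $[0,\pi)$ and $[-\pi,0)$. For $q\ge0$ define $A_\tau=\sum_kh_\tau(k)c_k^\dagger c_{k+q}$, where $\tau=\pm$. Then
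\begin{align}
[d_{s,x},A_\tau]&=e^{-iqx}L^{-1/2}\sum_kg_s(k-q)h_\tau(k-q)\,e^{ikx}c_k,\\
[d_{s,x}^\dagger,A_\tau]&=-e^{-iqx}L^{-1/2}\sum_kg_s(k+q)h_\tau(k)\,e^{-ikx}c_k^\dagger .
\end{align}
In both lines the form factor differs from $\delta_{s\tau}g_s(k)$ by at most $\eta+Gq$. The leading terms cancel in $[V,A_\tau]$, because each $d_{s,x}$ in $V$ is accompanied by $d_{s,x}^\dagger$.

Four error terms remain, one for each leg. After summing over $s,s'$ using $g_++g_-\le1$, each has a kernel bounded by $|\lambda|(\eta+Gq)$. Antisymmetrization multiplies this by at most four. The vertex of $[V,A_\tau]$ is thus at most $16|\lambda|(\eta+Gq)$, and Eq.~\eqref{eq:sup} gives
\begin{equation}
\|[V,A_\tau]\|\le5|\lambda|(\eta+Gq).
\label{eq:basic}
\end{equation}
At $q=0$ this yields $\|[H,Q]\|\le10|\lambda|\eta$. The same counting, with one filter differentiated, gives $\|\partial_\theta V\|\le5|\lambda|G$. Hence $\|J\|\le1+5|\lambda|G$.

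\emph{Lifetime.} The bilinear part of $H$ is $\sum_k\tilde\varepsilon_kn_k$, with
\begin{equation}
\tilde\varepsilon_k=\varepsilon_k+\Sigma_k,\qquad\Sigma_k=\lambda\int\frac{dk'}{2\pi}\,[S_{kk}S_{k'k'}-S_{kk'}^2\cos(k-k')].
\end{equation}
By Eq.~\eqref{eq:filters}, $\Sigma_k=\Sigma_{-k}=\Sigma_{\pi-k}$. Its derivatives are bounded uniformly in $R$. The bilinear part of $J$ is $\sum_k\tilde\varepsilon_k'n_k$, so
\begin{equation}
(J,Q)=\frac14\int_{-\pi}^\pi\frac{dk}{2\pi}\,{\rm sgn}(k)\,\tilde\varepsilon_k'=\frac{\tilde\varepsilon_\pi-\tilde\varepsilon_0}{4\pi}=\frac{\bar v}4 ,
\end{equation}
which is Eq.~\eqref{eq:overlap}. Time evolution preserves the inner product, so $(J(t),Q)=(J,Q(-t))$ and $\|Q(-t)-Q\|\le t\,\|[H,Q]\|$. Using $\|Q\|=1/2$ and the Cauchy-Schwarz inequality,
\begin{equation}
\|\bar J_T\|\ge2(\bar J_T,Q)\ge\frac{\bar v}2-T\,\|J\|\,\|[H,Q]\| .
\end{equation}
Inserting the bounds above proves Eq.~\eqref{eq:main}. The same argument with $J$ in place of $Q$ gives the bound in terms of $\tau_{\rm eff}$ quoted earlier.

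\emph{Sound.} The Liouvillian $\Lv=[H,\cdot\,]$ is self-adjoint. For $q>0$, the operators $A_\pm$ are orthogonal, have squared norm $1/8$, and sum to $\varrho_q$. Define $r_\tau=(\Lv+\tau\bar vq)A_\tau$. Its kinetic part has coefficients $-h_\tau(k)(\varepsilon_{k+q}-\varepsilon_k-\tau\bar vq)$. Taylor's theorem and Eq.~\eqref{eq:basic} give
\begin{equation}
\|r_\tau\|\le\frac1{\sqrt8}\Big(\sigma q+\frac{q^2}2\max|v'|\Big)+5|\lambda|(\eta+Gq)\le\frac{\Gamma_q}4 .
\end{equation}
By Duhamel's formula, $\|A_\tau(t)-e^{-i\tau\bar vqt}A_\tau\|\le\Gamma_q|t|/4$. We sum over $\tau$ and take the overlap with $4\varrho_q$. Since $\|\varrho_q\|=1/2$ and $4(\varrho_q,A_\tau)=1/2$, this proves Eq.~\eqref{eq:sound}.

For Eq.~\eqref{eq:weight}, set $Y=A_+-A_-$. Then $\|Y\|=1/2$ and $\|\Lv Y\|\le(\bar vq+\Gamma_q)/2$. Only the bilinear part of $\Lv\varrho_q$ overlaps with $Y$, so
\begin{equation}
(Y,\Lv\varrho_q)=-\frac1{4\pi}\int_0^q(\tilde\varepsilon_{\pi+k}-\tilde\varepsilon_k)\,dk=-\frac{\bar vq}4+O(q^3).
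\end{equation}
Let $\Pi$ be the spectral projector of $\Lv$ onto $|\omega|\ge\bar vq/2$, so that $\|\Pi\varrho_q\|=\sqrt{w_q}/2$. Then
\begin{equation}
|(Y,\Lv\varrho_q)|\le|(Y,\Lv(1-\Pi)\varrho_q)|+|(\Lv Y,\Pi\varrho_q)|\le\frac{\bar vq}8+\frac{\bar vq+\Gamma_q}4\sqrt{w_q},
\end{equation}
which is the required bound.

For the bands in Eq.~\eqref{eq:bands}, the function $\int_0^k\cos^{2m+1}y\,dy$ is largest at $k=\pi/2$, where it is of order $m^{-1/2}$. Divided by this maximum, it tends to $1$ everywhere in $(0,\pi)$. The $\epsilon$ term is exponentially small, so $\sigma\to0$ by dominated convergence.

To check Eq.~\eqref{eq:B}, put $z=\cos k$, so that $v'\propto z^{2m+1}+\epsilon(2z^2-1)$. On $[0,1]$ this increases from a negative to a positive value. On $[-2^{-1/2},0]$ both terms are nonpositive and do not vanish together. For $z<-2^{-1/2}$ the first term dominates, by the restriction on $\epsilon$. There is thus exactly one zero, and $t_2\ne0$.

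\emph{Optimality of the exponential.} Let $V$ be any two-body interaction of range $R$. Let $f$ be real, with $\int f^2=1$ and $\int fv\ge\kappa>0$. The four momenta are pairwise independent under $\int$, so $\int(\Delta f)^2\le4$ and $\int\Delta f\,\Delta v\ge4\kappa$. Since $|\Delta v|\le4\max|v|$, we have $\int|\Delta f|\ge2a$, where $a=\kappa/(2\max|v|)$. By Cauchy-Schwarz, the set $E=\{|\Delta f|\ge a\}$ has normalized measure $|E|\ge a^2/4$.

Up to a monomial, $\V$ is a polynomial of degree at most $2R$ in each of $e^{ik_1},e^{ik_2},e^{ik_3}$. Mahler's inequality~\cite{Mahler} states that the sum of the moduli of the coefficients of a polynomial $P$ with partial degrees $d_j$ is at most $2^{\sum_jd_j}\exp\int\ln|P|$. Combining it with Jensen's inequality on $E$ and on its complement, we obtain
\begin{equation}
\ln\|\V\|_2-6R\ln2\le\int\ln|\V|\le|E|\ln\frac{\|\V1_E\|_2}{\|\V\|_2}+\ln\|\V\|_2+\frac12\ln2 .
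\end{equation}
Equation~\eqref{eq:comm} then gives $\|[H,B_f]\|\ge a\,u\,2^{-(24R+2)/a^2}$.

\section{Constraints on conserved charges}
\label{app:charges}
In this Appendix we work on the infinite chain and assume Eq.~\eqref{eq:B}. The strategy of reducing conservation laws to collision invariants goes back to Poincar\'e and to Zakharov and Schulman~\cite{ZS}. Genericity of non-integrability in analytic families of spin models is studied in Ref.~\cite{Typical}.

\emph{Collision invariants.} Let $k_m$ be the maximum of $v$ in $(0,\pi)$. Each $k\in(0,k_m)$ has a unique partner $k^*\in(k_m,\pi)$ with the same velocity, and $k^*$ is analytic in $k$. We have $v_k'+v_{k^*}'=v_{k^*}'\,d(k+k^*)/dk$. If this vanished identically, then $k+k^*=\pi$ and all even hoppings would vanish. Its zeros are therefore isolated.

Let $I\subset(0,k_m)$ be an interval free of these zeros, and let $f$ be three times continuously differentiable on $(0,\pi)$. Suppose that for each $k\in I$, $\Delta f=0$ for all energy-conserving collisions sufficiently close to $(k,k^*)\to(k,k^*)$. We claim that $f'$ is an affine function of $v$ on $I$ and on its partner interval.

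To see this, put $E(p)=\varepsilon_{k+p}+\varepsilon_{k^*-p}$ and $\Phi(p)=f_{k+p}+f_{k^*-p}$. At $p=0$ we have $E'=0$ and $E''\ne0$. Hence $E(\tilde p)=E(p)$ has the nontrivial solution
\begin{equation}
\tilde p=-p-\frac{E'''}{3E''}\,p^2+O(p^3).
\end{equation}
Expanding $\Phi(\tilde p)=\Phi(p)$ to first and third order gives $\Phi'=0$ and $\Phi'''E''=\Phi''E'''$ at $p=0$. The first condition says that $f'=\Psi(v)$, with the same function $\Psi$ on both intervals. Then $\Phi''=\Psi'E''$ and $\Phi'''=\Psi'E'''+\Psi''(v_k'^2-v_{k^*}'^2)$. The second condition becomes
\begin{equation}
\Psi''\,(v_k'-v_{k^*}')(v_k'+v_{k^*}')^2=0 .
\end{equation}
Since $v_k'>0>v_{k^*}'$, we obtain $\Psi''=0$, as claimed. If the hypothesis holds for every such $I$, continuity gives $f=a+bk+e\varepsilon$ on all of $(0,\pi)$.

\emph{Finite range.} Write $H=H_0+\lambda V_1$, where $H_0$ is the hopping term. Suppose that the forward vertex $\V(k,k^*;k,k^*)$ is nonzero for some $k$.

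This holds for all the models mentioned in the main text. For Eq.~\eqref{eq:vertex} it follows from $S_{kk^*}^2\le S_{kk}S_{k^*k^*}$, $S_{kk}S_{k^*k^*}>0$ and $\cos(k-k^*)<1$. For Eq.~\eqref{eq:W} and for density-density interactions, the forward vertex is a nonzero trigonometric polynomial in $k^*-k$, which ranges over $(0,\pi)$.

Let $\mathcal A_\ell$ be the finite-dimensional space of translation-invariant, even, normal-ordered operators of range at most $\ell$, without a constant term. A term with $j$ creation and $j'$ annihilation operators has a kernel that is a trigonometric polynomial on the momentum-conserving torus. Commutation with $H_0$ multiplies this kernel by the energy difference.

This multiplier is a nonzero trigonometric polynomial unless $j=j'=1$. Indeed, it equals $\pm2\varepsilon_k$ for pair terms, while for $j+j'\ge4$ the different momenta contribute distinct Fourier modes. A product of nonzero trigonometric polynomials is nonzero. The only elements of $\mathcal A_\ell$ that commute with $H_0$ are therefore the bilinears $B_f$.

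The map $[H_0+\lambda V_1,\cdot\,]$ on $\mathcal A_\ell$ is a matrix linear in $\lambda$. Outside a finite set of couplings, its nullity equals its nullity $\nu$ over the field of rational functions of $\lambda$. Choose $\nu$ independent polynomial null vectors of minimal total degree. Their values at $\lambda=0$ are linearly independent. Otherwise a combination of them could be divided by $\lambda$ and used to lower the total degree.

Write one of these vectors as $B^{(0)}+\lambda B^{(1)}+\cdots$. At zeroth order, $B^{(0)}=B_f$ for a trigonometric polynomial $f$. At first order, the two-body part of the conservation law reads $\Delta\varepsilon\;\mathcal B^{(1)}=\V_1\,\Delta f$. Thus $\Delta f=0$ for energy-conserving collisions wherever $\V_1\ne0$.

By the claim above, $f'=b+ev$ on an interval, and hence everywhere by analyticity. Periodicity forces $b=0$. It follows that $f$ is a combination of $1$ and $\varepsilon$, so $\nu\le2$. For large $\ell$, the operators $N$ and $H$ already span a null space of this dimension. The union of the exceptional couplings over all $\ell$ is countable, which proves the first statement.

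\emph{Infinite range.} This argument is non-perturbative. Let $B$ be a charge of the stated form, which we may take to be Hermitian. Only its one- and two-body parts act on two-particle states.

Consider two right movers with total momentum $K$ and relative momentum $0<p<\min(K/2,\pi-K/2)$. This subspace is invariant under $H$. By Eq.~\eqref{eq:rankone}, $H$ acts on it as $E+\lambda'|\phi\rangle\langle\phi|$. Here $E(p)=\varepsilon_{K/2+p}+\varepsilon_{K/2-p}$, the function $\phi=\phi_K$ is positive, and $\lambda'\neq0$ is proportional to $\lambda$.

The compression of $B$ to this subspace commutes with $H$. It equals $\Phi+X$, where $\Phi(p)=f_{K/2+p}+f_{K/2-p}$ and $X$ is an integral operator with a bounded continuous kernel. Setting
\begin{equation}
\xi(p)=\Phi(p)+\frac{(X\phi)(p)}{\phi(p)},
\label{eq:xi}
\end{equation}
the vanishing of the commutator reads
\begin{equation}
[E(p)-E(p')]\,X(p,p')=\lambda'\phi(p)\phi(p')\,[\xi(p)-\overline{\xi(p')}].
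\label{eq:kernel}
\end{equation}
By continuity this holds pointwise in $K$, $p$ and $p'$. Putting $p=p'$ shows that $\xi$ is real.

Now let $E$ be non-constant, and suppose that $E(p)=E(\tilde p)$. Equation~\eqref{eq:kernel} first gives $\xi(p)=\xi(\tilde p)$. It then gives $X(p,p')/\phi(p)=X(\tilde p,p')/\phi(\tilde p)$ whenever $E(p')\ne E(p)$, which excludes only finitely many $p'$. Integrating against $\phi(p')$ shows that the last term of Eq.~\eqref{eq:xi} takes the same value at $p$ and $\tilde p$. Hence $\Phi(p)=\Phi(\tilde p)$.

Thus $f$ is a collision invariant near every pair $(k,k^*)$ with $v_k'+v_{k^*}'\neq0$. The claim above gives Eq.~\eqref{eq:six} on $(0,\pi)$, and inversion symmetry gives it on $(-\pi,0)$. If $f$ is smooth on the whole zone, we match $f$, $f'$ and $f''$ at $k=0$. Since $v_0'\neq0$, the two sets of coefficients agree, and periodicity forces $b=0$.

Finally, $\sum_kkn_k$ is conserved for $R=\infty$. Each of the two particles in a collision stays in its open half of the zone, so the total momentum changes by less than $2\pi$ in modulus and therefore does not change.

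\section{Exact results away from infinite temperature}
\label{app:T}
In this Appendix we prove Eq.~\eqref{eq:Landauer}, by adapting the flux-insertion proof of Bloch's theorem~\cite{Watanabe}. Let $R=\infty$ and $\theta=2\pi/L$, and define
\begin{equation}
Z(\theta)={\rm tr}\,e^{-\beta(H(\theta)-\mu_+N_+-\mu_-N_-)} .
\end{equation}
The filters and their derivatives vanish at $k=0,\pi$, as does $v_k$. These two modes therefore enter $H$ only through $\varepsilon_0n_0+\varepsilon_\pi n_\pi$, and do not enter $J$ at all.

The relabelling $k+\theta\mapsto k$ maps $H(\theta)$ to $H$ and $H'(\theta)$ to $J$. It also moves the mode $k=0$ from $N_+$ to $N_-$, and the mode $k=\pi$ from $N_-$ to $N_+$. The two ensembles thus differ only in the occupations of these decoupled modes. Consequently $\langle H'(\theta)\rangle_\theta=\langle J\rangle_0$, and
\begin{equation}
\ln\frac{Z(0)}{Z(\theta)}=\ln\frac{z_+(\varepsilon_0)\,z_-(\varepsilon_\pi)}{z_+(\varepsilon_\pi)\,z_-(\varepsilon_0)},\qquad z_\pm(\varepsilon)=1+e^{-\beta(\varepsilon-\mu_\pm)} .
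\label{eq:ratio}
\end{equation}
The Peierls-Bogoliubov inequality, applied in each of the two ensembles, gives
\begin{equation}
\beta\langle H(\theta)-H(0)\rangle_\theta\le\ln\frac{Z(0)}{Z(\theta)}\le\beta\langle H(\theta)-H(0)\rangle_0 .
\end{equation}
The filters are smooth, so $H''(\theta)$ has operator norm $O(L)$. Both outer expressions therefore equal $\beta\theta\langle J\rangle_0+O(1/L)$. It follows that $\langle J\rangle_0/L$ equals Eq.~\eqref{eq:ratio} divided by $2\pi\beta$, up to $O(1/L)$. Since $-\beta^{-1}\partial_\varepsilon\ln z_\pm$ is the Fermi function, this is Eq.~\eqref{eq:Landauer}.

\end{document}
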